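\documentclass[aps,reprint]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Ab}{\bar A}
\newcommand{\Bb}{\bar B}

\begin{document}

\title{Splitting the structural phase transition of a superradiant crystal by a polar phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a Bose-Einstein condensate in a cavity with imbalanced repulsive pump fields has a third superradiant ground state besides the two known centrosymmetric crystals. It is polar, it occupies both cavity quadratures, and it can split the first order structural transition into two continuous ones that meet at a tetracritical point. For deep pump lattices we obtain this point and the first order line in closed form, and determine the beam angles for which the transition remains direct. The results are proved for the microscopic mean-field model with all Bloch bands retained.
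\end{abstract}

\maketitle

A crystal has two ways of passing between structures whose symmetry groups do not contain one another. It can jump, or it can deform through an intermediate structure that keeps only their common symmetries. Landau theory allows both, and the choice is made by quartic couplings \cite{Liu} that can seldom be derived from a microscopic Hamiltonian.

Quantum gases that crystallize by scattering light into an optical cavity \cite{Baumann,Review} offer a setting where this can be done. With a repulsive pump lattice \cite{Zupancic} and unequal counter-propagating beams, Li \emph{et al.}\ \cite{Li} observed two crystals of a Bose-Einstein condensate (BEC). These phases, SR$_1$ and SR$_2$, occupy orthogonal quadratures of one cavity mode. A first order transition connects them, and it was reproduced by numerical minimization of the mean-field energy.

Later work showed that photon loss can replace this transition by self-oscillation \cite{Dreon}, and analyzed the soft modes of the normal state in a four-band model at general beam angle \cite{Baur}. States with two coexisting orders are known in other settings. They occur with two cavities \cite{Morales,Baumgartner}, and in a one-dimensional boson model that has non-orthogonal couplings or an enhanced symmetry \cite{Fan}. Closest to the present work, Nie and Zheng \cite{Nie} found numerically that a tight-binding chain of fermions with imbalanced pumping has a phase occupying both quadratures, and a point where four phases meet. They described this phase as absent for bosons. To our knowledge, only two equilibrium crystals have been reported for the BEC.

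In this Letter, we prove that the model of Ref.~\cite{Li} has a third crystal, which lacks any center of inversion. We show that it opens a continuous path from SR$_1$ to SR$_2$, and we determine when the direct jump survives in a deep lattice. All proofs are given in the Supplementary material.

As in Ref.~\cite{Li}, we treat $N$ atoms at zero temperature in mean-field theory, without collisions or photon loss. The pump and cavity wave vectors $\mathbf k_p$ and $\mathbf k_c$ enclose an angle $0<\theta\le90^\circ$. We write $x=\mathbf k_p\cdot\mathbf r$, $y=\mathbf k_c\cdot\mathbf r$, and measure energies in units of the recoil energy $E_r$. An atom has the Hamiltonian
\begin{equation}
H(\alpha)=T+\left|A\cos x+iB\sin x-\alpha\cos y\right|^2 ,
\label{H}
\end{equation}
where $T$ is the kinetic energy and
\begin{equation}
2A=\sqrt V(\gamma+1/\gamma),\qquad 2B=\sqrt V(\gamma-1/\gamma).
\end{equation}
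Here $V=A^2-B^2$ is the depth of the pump lattice, and $\gamma^2>1$ is the ratio of the two pump amplitudes. The cavity field $\alpha=Q+iP$ is scaled so that $|\alpha|^2$ is the depth of the cavity lattice \cite{norm}. Ground states minimize the energy per atom
\begin{equation}
E(\alpha)=\delta|\alpha|^2+\lambda(\alpha),\qquad \delta=-\frac{\Delta_c}{NU_0}>0 .
\label{E}
\end{equation}
In this expression $\lambda$ is the lowest energy of $H$, $\Delta_c$ is the cavity detuning, and $U_0$ is the dispersive shift per atom. The normal phase has $\alpha=0$, SR$_1$ has real $\alpha$, and SR$_2$ has imaginary $\alpha$. We call a state \emph{polar} if $QP\neq0$. Exactly in this case the atomic density has no inversion center.

We first consider a weak imbalance, letting $V\to\infty$ at fixed $B$. The atoms are then confined to tubes along the nodes of the standing wave. Up to a constant, $\lambda$ converges with all its derivatives to the lowest eigenvalue of
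\begin{equation}
h=-\sin^2\!\theta\,\partial_y^2-Q\cos\theta\,\sin y+(B-P\cos y)^2 .
\label{h}
\end{equation}
The quadrature $P$ interferes with the running part of the pump. The quadrature $Q$ bends the nodal line and modulates the zero-point energy across it. This second effect is the deep-lattice form of the lowest-band coupling that Ref.~\cite{Baur} traced to the oblique angle.

Equation~\eqref{h} shows why the two orders can cooperate. The quadrature $Q$ collects the atoms at the nodes of the cavity mode. This lowers the dispersive shift and makes it cheaper to populate $P$. We turn this observation into a statement about the global minimum. Let $\theta<90^\circ$, $\delta<\frac12\cot^2\theta$, and
\begin{equation}
1+\frac{\bar v}{\delta}<\frac{4B^2}{\cos^2\theta}\le1+\frac1{2\delta},
\label{window}
\end{equation}
where
\begin{equation}
\bar v=\frac{2}{1+\sqrt{1+4\cot^2\theta/\delta}}<\frac12 .
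\end{equation}
Then \emph{every ground state is polar for all sufficiently large} $V$. The window \eqref{window} is never empty, so the polar phase exists at every oblique angle. For the angle $\theta=60^\circ$ of Ref.~\cite{Li} and $\delta=0.1$, it includes $1.30\le V(\gamma-1/\gamma)^2\le1.50$.

The window closes at
\begin{equation}
\Delta_c=-\tfrac12NU_0\cot^2\theta,\qquad V(\gamma-1/\gamma)^2=1 .
\label{tetra}
\end{equation}
To describe its neighborhood we set $\sigma=\sin^2\theta$, $\eta=\sigma/(4B^2)$, $X=Q\cos\theta/\sigma$ and $Y=2BP/\sigma$. Up to a constant and terms of sixth order, the limiting energy divided by $\sigma$ is
\begin{equation}
\begin{split}
&r_1X^2+r_2Y^2+\tfrac{7}{32}X^4+\tfrac1{16}(7-3\eta)X^2Y^2\\
&\qquad+\tfrac1{32}(7+6\eta-\eta^2)Y^4 ,
\end{split}
\label{landau}
\end{equation}
with $r_1=\delta\tan^2\theta-\frac12$ and $r_2=\eta(\delta+\frac12)-\frac12$. At the point \eqref{tetra} we have $r_1=r_2=0$ and $\eta=\sigma$. The determinant of the quartic couplings is proportional to
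\begin{equation}
7(7+6\sigma-\sigma^2)-(7-3\sigma)^2=4\sigma(21-4\sigma),
\label{det}
\end{equation}
which is positive at every angle.

It follows that \emph{for all sufficiently large $V$ there is a tetracritical point}, which tends to Eq.~\eqref{tetra}. The normal phase, SR$_1$, the polar phase and SR$_2$ meet there, and all four transitions are continuous in its neighborhood. As $V\to\infty$, the opening of the polar wedge tends to
\begin{equation}
\frac{7-3\sigma}{7}<\frac{r_2}{r_1}<\frac{7+6\sigma-\sigma^2}{7-3\sigma},\qquad r_1<0 .
\label{wedge}
\end{equation}
At $60^\circ$ this is $19/28<r_2/r_1<175/76$. Across the wedge the phase of the cavity field turns continuously through $\pi/2$.

The dynamics changes accordingly. The jump seen in Ref.~\cite{Li} excites a phase mode of finite frequency. At either edge of the polar wedge, the frequency of this mode instead vanishes as the square root of the distance to the edge. Both the rotation and the softening would be visible in the light leaving the cavity.

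We now fix the imbalance $\gamma>1$ and let $V\to\infty$ at fixed $d=\gamma\delta\sqrt V$. The atoms sit at zeros of the total field. There is a continuous family of such configurations, and the photon energy competes with the zero-point energy to select one. Minimizing their sum, we find \emph{a critical angle $0<\theta_*(\gamma)<90^\circ$ that decides whether the transition is direct}.

For $\theta>\theta_*$ there is a single first order transition, located asymptotically at
\begin{equation}
\Delta_c=-\frac{NU_0}{\gamma\sqrt V}.
\label{line}
\end{equation}
To leading order the field jumps from $\alpha=\pm A$ to $\alpha=\pm iB$, so the cavity lattice depth drops by the pump lattice depth $V$. For $\theta<\theta_*$, the ground state is polar in an interval of $d$ around the line \eqref{line}, between SR$_1$ at small $d$ and SR$_2$ at large $d$.

The angle $\theta_*$ is fixed by the elementary function in Eq.~\eqref{Delta}, and it tends to $90^\circ$ as $\gamma\to1$. The transition is direct whenever
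\begin{equation}
\frac{\cos^2\theta}{\sin\theta}<2\,(1-\gamma^{-2})\sqrt{1+\gamma^{-2}} .
\label{direct}
\end{equation}
At $60^\circ$ this holds for all $\gamma\ge1.06$, whereas the polar phase intervenes at $\gamma=1.04$. For the imbalance $\gamma=1.25$ used in Ref.~\cite{Li}, we obtain $29^\circ<\theta_*<40^\circ$. That experiment thus lies on the direct side, in agreement with the observed jump. Its three reported ramps, at $V=11$, $15$ and $25$, give $d=0.74$, $0.64$ and $0.52$ at the transition. The limiting value $d=1$ sets their scale but is not quantitative for these data.

The arguments above do not say how deep the lattice must be. We therefore also give a proof at finite parameters. For $\theta=10^\circ$, $\delta=0.1$, $A=10$ and $B=7/4$, that is $V\approx97$ and $\gamma\approx1.19$, every state with $QP=0$ has $E>9.37$. An explicit polar state has $E<9.35$.

A sufficiently weak repulsive contact interaction cannot remove the polar phase, because it lowers no energy and raises that of the polar state only slightly. We have not treated strong interactions or photon loss. In view of Refs.~\cite{Dreon,Nie}, loss may change the continuous transitions qualitatively.

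In conclusion, we have shown that the first order transition between SR$_1$ and SR$_2$ is one of several behaviors of the same Hamiltonian. A smaller imbalance or beam angle produces a polar crystal, and near the tetracritical point the structural change becomes continuous. A single cavity mode thus suffices to break inversion symmetry spontaneously in a condensate. The fate of this crystal in the open system is a natural next question.

\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\section*{Supplementary material}

\subsection*{Symmetries of the energy landscape}

We write $c=\cos\theta$ and $\sigma=\sin^2\theta$, and regard $x$ and $y$ as independent angles. Then
\begin{equation}
T=-D^2-\sigma\partial_y^2,\qquad D=\partial_x+c\,\partial_y .
\end{equation}
The ground state on the torus is positive, so its energy $\lambda$ is also the bottom of the spectrum in the plane. It is invariant under $(x,y)\to(x+\pi,y+\pi)$, and we work in this symmetry sector. The map $(x,y)\to(-x,-y)$ reverses $P$, and $x\to x+\pi$ reverses both $Q$ and $P$. Hence $E$ is even in each quadrature.

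The potential in Eq.~\eqref{H} equals
\[
B^2+V\cos^2x+|\alpha|^2\cos^2y-2(AQ\cos x+BP\sin x)\cos y .
\]
For $\alpha\ne0$, the squared terms force both coordinates of an inversion center to be multiples of $\pi/2$. Such an inversion multiplies $\cos x$ and $\sin x$ by opposite signs. A center therefore exists if and only if $QP=0$. The same holds for the density, which determines the potential through the Schr\"odinger equation.

Minimizing first over $\alpha$ for a given normalized $\psi$ gives
\begin{equation}
E[\psi]=\av T+B^2+V\av{\cos^2x}-\frac{A^2\av{\cos x\cos y}^2+B^2\av{\sin x\cos y}^2}{\delta+\av{\cos^2y}} .
\label{elim}
\end{equation}

\subsection*{Reduction to a single tube}

Let $\Lambda=\sqrt V$, and let $E_0\le\Lambda$ be the lowest energy of $-\partial_x^2+V\cos^2x$. Let $E_\infty$ be $\delta|\alpha|^2$ plus the lowest eigenvalue of $h$. We prove that $E-E_0\to E_\infty$ with all derivatives, locally uniformly in $(Q,P,B,\delta)$, and that the minimizers of $E$ stay bounded. Their limit points then minimize $E_\infty$.

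\emph{Boundedness.} Put $R=A\cos x-Q\cos y$ and $w=R\cos x$. For real normalized $\psi$, we expand $\|D\psi-R\sin x\,\psi\|^2\ge0$ and integrate by parts. Using $A\cos^2x=w+Q\cos x\cos y$, we get
\[
\|D\psi\|^2+\av{R^2}\ge\av{R^2\cos^2x-D(R\sin x)}
=\av{A+w^2-2w-Q(\cos x\cos y+c\sin x\sin y)}\ge A-1-|Q| .
\]
Since $E(0)=E_0+B^2\le A+B^2$, every minimizer obeys $\delta|\alpha|^2-|Q|\le1+B^2$.

\emph{Straightening the tube.} For bounded $(Q,P,B)$ and large $\Lambda$, we introduce a coordinate $\xi$ by
\[
x=\xi-s\sin\xi\cos y,\qquad s=Q/A .
\]
The Jacobian is $J=1-s\cos\xi\cos y$, and $\psi=J^{-1/2}\chi$ defines a unitary map that preserves the symmetry sector. Derivatives transform as $\partial_x\to J^{-1}\partial_\xi$ and $\partial_y\to\partial_y-J^{-1}s\sin\xi\sin y\,\partial_\xi$. Taylor expansion gives
\[
R=\Lambda\cos\xi-Q\cos^2\!\xi\cos y+O(\Lambda^{-1}|\cos\xi|+\Lambda^{-2}).
\]
The quadratic form of $H$ thus becomes $H_0+W$. Here $H_0=T+\Lambda^2\cos^2\xi$, with $T$ written in the variables $(\xi,y)$, and
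\begin{equation}
W[\chi]=\int\Big[-\frac{2cQ}{\Lambda}\sin\xi\sin y\,|\partial_\xi\chi|^2+(B\sin\xi-P\cos y)^2|\chi|^2\Big]+W'[\chi].
\label{W}
\end{equation}
In the remainder $W'$, the coefficient of $|\partial_\xi\chi|^2$ is $O(\Lambda^{-1}|\cos\xi|+\Lambda^{-2})$. The coefficient of $|\chi|^2$ is $O(\Lambda|\cos\xi|^3+\cos^2\xi+\Lambda^{-1})$, and all other coefficients are $O(\Lambda^{-1})$.

Let $G=H_0-E_0\ge0$ and $\|\chi\|_*^2=\|\chi\|^2+G[\chi]/\Lambda$. This norm controls $\Lambda^{-1}\|\nabla\chi\|^2+\Lambda\|\cos\xi\,\chi\|^2$. Therefore
\begin{equation}
|W(\chi,\chi')|\le L\|\chi\|_*\|\chi'\|_* ,
\label{rel}
\end{equation}
with $L$ independent of $\Lambda$. All coefficients are holomorphic in $(Q,P,B)$, and Eq.~\eqref{rel} also holds for bounded complex values of these parameters.

\emph{Low-energy states.} The eigenfunctions of $H_0$ are $e^{in[y-c(\xi-\pi/2)]}\varphi(\xi)$ with integer $n$, where $\varphi$ is a Bloch function of $-\partial_\xi^2+\Lambda^2\cos^2\xi$. The energy is the band energy plus $\sigma n^2$. The symmetry sector contains one state per band for each $n$.

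We use the standard harmonic approximation for the Mathieu equation \cite{DLMF,Simon}. The width of the lowest band tends to zero, and all other bands lie above $E_0+\Lambda$. On $0<\xi<\pi$, in the variable $\sqrt\Lambda(\xi-\pi/2)$, the lowest-band functions converge to the oscillator ground state in the oscillator energy norm.

Fix a cutoff $M$ different from all $\sigma n^2$. The eigenvalues of $G$ below $M$ then tend to the values $\sigma n^2<M$. In the corresponding states $\xi$ concentrates at $\pi/2$, and $\|\partial_\xi\chi\|^2/\Lambda\to\frac12$. The matrix elements of $W'$ vanish in the limit. By Eq.~\eqref{W}, the finite matrix of $G+W$ converges to that of $h$ in the basis $e^{iny}$.

To remove the cutoff, split $\chi=\chi_1+\chi_2$ into the parts with $G<M$ and $G>M$. For $\Lambda\ge M\ge8L$ we have $\|\chi_1\|_*^2\le2\|\chi_1\|^2$ and $\|\chi_2\|_*^2\le2G[\chi_2]/M$. Equation~\eqref{rel} then gives
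\[
(G+W)[\chi]\ge(G+W)[\chi_1]-\frac{16L^2}{M}\|\chi_1\|^2+\frac12G[\chi_2].
\]
By the min-max principle, the two lowest eigenvalues of $G+W$ lie within $O(1/M)$ of those of the finite matrix. The same argument applies to $h$. Letting $\Lambda\to\infty$ and then $M\to\infty$ shows that both eigenvalues converge.

The ground state of $h$ is nondegenerate, so $G+W$ has a gap that is uniform in $\Lambda$. By Eq.~\eqref{rel} and analytic perturbation theory for forms \cite{Kato}, $\lambda-E_0$ is holomorphic and uniformly bounded in a fixed complex neighborhood of each real parameter point. Vitali's theorem gives convergence of all derivatives.

\subsection*{The polar window}

For a real function $f(y)$, normalized with the measure $dy/2\pi$, define
\[
I=\|f'\|^2,\qquad S=\av{\sin y},\qquad C=\av{\cos y},\qquad v=\av{\cos^2y}.
\]
Minimizing $\delta|\alpha|^2+\av h$ over the field gives $Q=cS/(2\delta)$ and $P=BC/(\delta+v)$. The energy is then $B^2+\sigma F$, with
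\begin{equation}
F[f]=I-kS^2-\frac{bC^2}{\delta+v},\qquad k=\frac{\cot^2\theta}{4\delta},\qquad b=\frac{B^2}{\sigma}.
\end{equation}
The lowest energies on the axes $P=0$ and $Q=0$ correspond to
\[
F_1=\min_f\,(I-kS^2),\qquad F_2=\min_f\Big(I-\frac{bC^2}{\delta+v}\Big).
\]
The assumptions leading to Eq.~\eqref{window} read $k>\frac12$ and $k(\delta+\bar v)<b\le k(\delta+\frac12)$. We show that they imply $\min F<F_1\le F_2$. All minimizers of $E_\infty$ then lie off the axes, and so do those of $E$ for large $V$.

\emph{Instability of SR$_1$.} The trial function $\sqrt{1-j}+\sqrt{2j}\sin y$ gives
\begin{equation}
F_1\le j-2kj(1-j),\qquad 0\le j\le1 .
\label{trial}
\end{equation}
Thus $F_1<0$, and a minimizer $f$ has $S\neq0$. We may take $S>0$. This $f$ is the ground state of $-\partial_y^2-g\sin y$ with $g=2kS$, and it is symmetric about $y=\pi/2$.

Let $h_1\ge0$ be this operator minus its lowest eigenvalue. Differentiating $h_1f=0$ gives $h_1f'=g\cos y\,f$. With $\phi=\cos y\,f$ we obtain
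\[
(\phi,h_1\phi)=1-v,\qquad (f',h_1f')=gS/2,\qquad (\phi,h_1f')=gv .
\]
The Cauchy-Schwarz inequality yields $4kv^2\le1-v$, that is $v\le\bar v$.

Now translate $f$ by a small distance $\epsilon$. Then $S^2$ becomes $S^2\cos^2\epsilon$, $C^2$ becomes $S^2\sin^2\epsilon$, and $v$ changes by $O(\epsilon^2)$. Hence
\[
F=F_1+\epsilon^2S^2\Big(k-\frac b{\delta+v}\Big)+O(\epsilon^4)<F_1 .
\]

\emph{An inequality for even states.} We claim that every even $f$ satisfies
\begin{equation}
C^2\le4v\,j(1-j),\qquad j=\min(I,\tfrac12).
\label{ineq}
\end{equation}
For $I\ge\frac12$ this is just $C^2\le v$. For $I<\frac12$, write $f=a_0+\sqrt2\sum_{n\ge1}a_n\cos ny$, and put $I'=I-a_1^2$. The part of $f$ with $n\ge2$ has norm $\nu\le\sqrt{I'}/2$. Separating this part in $z=1-2v=-\av{\cos2y}$ gives
\[
z\le-\frac{a_1^2}{2}+\sqrt2\,\nu+\nu^2\le-\frac I2+\sqrt{\frac{I'}2}+\frac{3I'}4 .
\]
Since $I\sqrt{I'/2}\le I^2/2+I'/4$, we get $zI\le I'$. This is equivalent to $a_1^2\le2vI$.

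The function $\cos y\,f$ has norm $\sqrt v$ and mean $a_1/\sqrt2$. Define angles in $[0,\pi/2]$ by $\sin\vartheta_1=\sqrt{1-a_0^2}$ and $\sin\vartheta_2=|a_1|/\sqrt{2v}$. Both sines are at most $\sqrt I<1/\sqrt2$. We split $C=(f,\cos y\,f)$ into the product of the means and the scalar product of the remainders. This gives
\[
|C|/\sqrt v\le\cos\vartheta_1\sin\vartheta_2+\sin\vartheta_1\cos\vartheta_2=\sin(\vartheta_1+\vartheta_2)\le2\sqrt{I(1-I)},
\]
which proves Eq.~\eqref{ineq}.

\emph{Exclusion of SR$_2$.} A minimizer for $F_2$ is the ground state of an even potential, so it is even. If $v\ge\frac12$, then $b/(\delta+v)\le k$. Translating $f$ by $\pi/2$ shows that $F_2\ge I-kC^2\ge F_1$. If $v<\frac12$, then $b/(\delta+v)\le k/(2v)$. Equations~\eqref{ineq} and \eqref{trial} give $F_2\ge j-2kj(1-j)\ge F_1$. This completes the proof.

\subsection*{The tetracritical point}

A local expansion does not exclude a lower minimum at large field, so we first rule this out. At the point \eqref{tetra} we have $k=\frac12$ and $b=\frac12(\delta+\frac12)$.

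Given $f=\sum f_ne^{iny}$, define $\tilde f=\sum|f_n|e^{iny}$. It is real and even, and it has the same norm and the same $I$. Its averages $\tilde C=\av{\cos y}$ and $\tilde z=\av{\cos2y}$ satisfy $\tilde C^2\ge S^2+C^2$ and $\tilde z\ge|1-2v|$. From $\tilde C=-2(\sin y\,\tilde f,\tilde f')$ we obtain
\begin{equation}
S^2+C^2\le\tilde C^2\le2(1-\tilde z)I .
\label{unc}
\end{equation}
Using $2v\ge1-\tilde z$, we conclude that
\[
kS^2+\frac{bC^2}{\delta+v}\le\frac{(1-\tilde z)(2\delta+1)}{2\delta+1-\tilde z}\,I\le I .
\]
For $I>0$, equality would require $\tilde z=0$ and equality in Eq.~\eqref{unc}. The latter forces $\tilde f\propto e^{\mu\cos y}$ with $\mu\ne0$, which has $\tilde z>0$. Thus $F>0$ unless $f$ is constant, and $\alpha=0$ is the unique minimizer of $E_\infty$. For nearby parameters and large $V$, all minimizers of $E$ therefore lie in any prescribed neighborhood of the origin.

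To obtain Eq.~\eqref{landau}, we write
\[
\frac{h-B^2}{\sigma}=-\partial_y^2-X\sin y-Y\cos y+\frac{\eta Y^2}2(1+\cos2y).
\]
Without the last term this is a Mathieu operator. With $g^2=X^2+Y^2$, its lowest eigenvalue is $-g^2/2+7g^4/32+O(g^6)$. Its ground state has $\av{\cos2y}=\frac38(Y^2-X^2)+O(g^4)$. The last term adds $\frac12\eta Y^2+\frac3{16}\eta Y^2(Y^2-X^2)$ in first order and $-\eta^2Y^4/32$ in second order. Adding $\delta|\alpha|^2/\sigma=\delta\tan^2\!\theta\,X^2+\delta\eta Y^2$ gives Eq.~\eqref{landau}.

At finite $V$, analyticity and evenness give $E-E(0)=\sigma\Phi_V(X^2,Y^2)$ near the origin. The function $\Phi_V$ is analytic and converges with all derivatives. By Eq.~\eqref{det}, it is strictly convex on a fixed small square for all large $V$. The ground state is therefore unique up to the signs of $Q$ and $P$, and $(X^2,Y^2)$ depends continuously on the parameters.

The map $(\delta,B)\mapsto(r_1,r_2)$ has a nonzero Jacobian. For large $V$ we can thus use $\mathbf r=\nabla\Phi_V(0)$ as local coordinates, and $\mathbf r=0$ at a unique point that tends to Eq.~\eqref{tetra}. The normal phase is the quadrant $r_1,r_2\ge0$. By the implicit function theorem, $\nabla\Phi_V=0$ has the solution
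\[
\begin{pmatrix}X^2\\Y^2\end{pmatrix}=-16\,U_V^{-1}\mathbf r+O(|\mathbf r|^2),\qquad
U_V\to\begin{pmatrix}7&7-3\sigma\\7-3\sigma&7+6\sigma-\sigma^2\end{pmatrix}.
\]
The ground state is polar exactly when both components are positive, which gives Eq.~\eqref{wedge}. In the two remaining sectors the minimum lies on one axis, and these sectors are SR$_1$ and SR$_2$.

\subsection*{Collective excitations}

The cavity is much faster than the atoms, so we let the field minimize $\delta|\alpha|^2+\av{H(\alpha)}$ at each instant. We measure frequencies in units of $E_r/\hbar$. Let $\omega_n$ be the excitation energies of $H$ at a ground state, with $\omega_1>0$ the smallest in the symmetry sector. Let $\mathbf w_n$ be the real vector with components $\langle n|\partial_QH|0\rangle$ and $\langle n|\partial_PH|0\rangle$.

Linear response to a field oscillating at frequency $\omega$ gives the mode equation
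\[
0=\det\Big[2\big(\delta+\av{\cos^2y}\big)-\sum_n\frac{2\omega_n\mathbf w_n\mathbf w_n^T}{\omega_n^2-\omega^2}\Big]=\det[\mathsf K-\omega^2\mathsf M(\omega)],
\qquad
\mathsf M(\omega)=\sum_n\frac{2\,\mathbf w_n\mathbf w_n^T}{\omega_n(\omega_n^2-\omega^2)} .
\]
Here $\mathsf K$ is the Hessian of $E$. The matrix $\mathsf M(0)$ is positive definite, because the functions $1$, $\partial_QH$ and $\partial_PH$ are linearly independent. For $\omega<\omega_1$ we have $\mathsf M(0)\le\mathsf M(\omega)\le\mathsf M(0)/(1-\omega^2/\omega_1^2)$.

Let $\Omega_0^2$ be the smallest eigenvalue of $\mathsf M(0)^{-1}\mathsf K$. If $\Omega_0<\omega_1$, the lowest mode frequency $\Omega$ therefore satisfies
\[
\frac{\Omega_0^2}{1+\Omega_0^2/\omega_1^2}\le\Omega^2\le\Omega_0^2 .
\]
On the SR$_1$ side of the wedge, the soft eigenvalue of $\mathsf K$ is proportional to $\partial\Phi_V/\partial(Y^2)$. On the polar side, $\det\mathsf K$ is proportional to $X^2Y^2$. Both vanish linearly at the edge, so $\Omega$ vanishes as a square root. The soft direction is perpendicular to $\alpha$, which identifies the phase mode. The SR$_2$ edge is treated in the same way.

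\subsection*{Deep lattice at fixed imbalance}

Let $\ell=A+B=\gamma\sqrt V$, and define
\[
\Ab=\frac A\ell=\frac{1+\gamma^{-2}}2,\qquad \Bb=\frac B\ell=\frac{1-\gamma^{-2}}2,\qquad \rho=\Ab\Bb,\qquad \bar\alpha=\frac\alpha\ell .
\]
Then $H=-\nabla^2+\ell^2|\mathcal F|^2$, where $\mathcal F=u(x)-\bar\alpha\cos y$ and $u=\Ab\cos x+i\Bb\sin x$. We regard $\mathcal F$ as a map of the plane into $\mathbb R^2$, with Jacobian matrix $\mathsf J$. Let $Z$ be the sum of the singular values of $\mathsf J$.

\emph{Zero-point energy.} We show that the limit points of the minimizers $\bar\alpha$ minimize $d|\bar\alpha|^2+Z$, taken over all fields and all zeros of $\mathcal F$. Selection by zero-point energy is a familiar feature of degenerate wells \cite{Morame}. The following argument also covers zeros that merge as $\bar\alpha$ varies.

For an upper bound, center a Gaussian $\exp(-\ell\,\mathbf r^T\mathsf S\mathbf r/2)$ at a zero, with $\mathsf S=(\mathsf J^T\mathsf J+\epsilon^2)^{1/2}$. Its energy is at most $\ell\,\mathrm{Tr}\,\mathsf S+o(\ell)$. Letting $\epsilon\to0$ gives $\limsup\lambda/\ell\le Z$.

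The minimizers are bounded, since $E/\ell\ge d|\bar\alpha|^2$. Consider a convergent sequence of them. At each point, $Z$ is the maximum of $\mathrm{Tr}(\mathsf R^T\mathsf J)$ over matrices with $\|\mathsf R\|\le1$. A partition of unity gives a smooth periodic field $\mathsf R$ with $\|\mathsf R\|\le1$ that attains this maximum within $\epsilon$ everywhere, for the limiting $\bar\alpha$. Expanding $\|\nabla\psi+\ell\,\mathsf R^T\mathcal F\psi\|^2\ge0$ gives, for large $\ell$,
\[
\lambda/\ell\ge\av{\nabla\cdot(\mathsf R^T\mathcal F)}\ge\av Z-2\epsilon-L_\epsilon\av{|\mathcal F|},
\]
with $L_\epsilon$ independent of $\ell$. Since $\av{|\mathcal F|^2}\le\lambda/\ell^2\to0$, the density concentrates on the zeros of the limiting $\mathcal F$. This gives the matching lower bound.

\emph{The limiting energy.} At a zero we have $\bar\alpha=u/\cos y$ and $\nabla\mathcal F=u'\hat{\mathbf k}_p+u\tan y\,\hat{\mathbf k}_c$. Put $t=|u'|\in[\Bb,\Ab]$ and $w=|u\tan y|\ge0$. Then $|u|^2=1-2\rho-t^2$ and $\mathrm{Im}(u^*u')=\rho$. Define $\beta\in(0,\pi/2]$ by $t|u|\sin\beta=\rho$. We use $Z^2=\mathrm{Tr}\,\mathsf J^T\mathsf J+2|\det\mathsf J|$ and choose the favorable sign of $\tan y$. The function to be minimized becomes
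\begin{equation}
\mathcal E_d(t,w)=d\,(1-2\rho-t^2+w^2)+Z,\qquad Z=\sqrt{t^2+w^2-2tw\cos(\theta+\beta)} .
\end{equation}

At both endpoints of the $t$ interval, $\beta=\pi/2$ and $w=0$ is optimal. The endpoint $t=\Bb$ is SR$_1$, with $\bar\alpha=\pm\Ab$ and energy $d\Ab^2+\Bb$. The endpoint $t=\Ab$ is SR$_2$, with $\bar\alpha=\pm i\Bb$ and energy $d\Bb^2+\Ab$. All interior values of $t$ are polar.

The two endpoint energies cross at $d=1$, where they equal $1-\rho$. We define
\begin{equation}
\Delta(t,w)=\mathcal E_1-(1-\rho)=Z+w^2-t^2-\rho,\qquad
\theta_*=\sup\{\theta:\ \Delta<0\text{ for some }(t,w)\}.
\label{Delta}
\end{equation}
For $w>0$, $\Delta$ increases strictly with $\theta$. For $w=0$ it equals $(\Ab-t)(t-\Bb)$. We also have $Z\ge\Bb$. Indeed, $Z\ge t$ if $\theta+\beta\ge\pi/2$, and otherwise $Z\ge t\sin(\theta+\beta)\ge t\sin\beta=\rho/|u|$.

For $\theta>\theta_*$, it follows that $\Delta>0$ except at SR$_1$ and SR$_2$. The identities
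\[
\mathcal E_d-(d\Ab^2+\Bb)=d\,\Delta+(1-d)(Z-\Bb),\qquad
\mathcal E_d-(d\Bb^2+\Ab)=\Delta+(d-1)(|\bar\alpha|^2-\Bb^2)
\]
show that the only minimizers are SR$_1$ for $d<1$, SR$_2$ for $d>1$, and both for $d=1$.

At large finite $V$, and for $d$ in a compact range, every minimizer is therefore close to one of these two separated sets. Since $E$ is affine in $\delta$ with slope $|\alpha|^2$, the value of $|\alpha|^2$ at the minimum cannot increase with $\delta$. There is thus exactly one switch between the two sets, at $d=1+o(1)$. The slope of the ground-state energy jumps there, which proves the first order transition \eqref{line}.

For $\theta<\theta_*$, the minimum of $\mathcal E_d$ lies strictly below both endpoint energies in an interval around $d=1$. The ground state there is polar for large $V$. To treat small and large $d$, note that $\mathcal E_d(t,w)\ge\mathcal E_d(t,0)$ wherever $\theta+\beta\ge\pi/2$, and that $\mathcal E_d(t,0)$ is strictly concave in $t$. An interior minimizer thus needs $\theta+\beta<\pi/2$, which keeps $t$ away from both endpoints. On that set $Z-\Bb$ and $|\bar\alpha|^2-\Bb^2$ have positive lower bounds. Hence SR$_1$ is the minimizer for small $d$, and SR$_2$ for large $d$.

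\emph{Bounds on the critical angle.} We use the identity
\begin{equation}
(\Ab^2-t^2)(t^2-\Bb^2)=t^2|u|^2\cos^2\beta=\rho^2\cot^2\beta .
\label{ident}
\end{equation}
Since $Z\ge t-w\cos(\theta+\beta)$, a negative $\Delta$ requires $\cos(\theta+\beta)>2\sqrt{(\Ab-t)(t-\Bb)}$. With Eq.~\eqref{ident} and $(\Ab+t)(t+\Bb)\le2\Ab$, this implies
\[
\cos\theta>\sin\theta\tan\beta+\frac{\rho\sqrt{2/\Ab}}{\sin\beta}\ge2\Big(\rho\sqrt{2/\Ab}\,\sin\theta\Big)^{1/2}.
\]
Squaring proves the criterion \eqref{direct}, and in particular $\theta_*<90^\circ$.

Conversely, $Z\le(Z^2+t^2)/(2t)$. Optimizing this bound over $w$ shows that $\theta<\theta_*$ whenever, for some $t$,
\begin{equation}
\cos(\theta+\beta)>\sqrt{(4+2/t)(\Ab-t)(t-\Bb)} .
\label{suff}
\end{equation}
For $\theta=0$ and $t$ just below $\Ab$, Eq.~\eqref{ident} reduces this condition to $(2\Ab+1)\Bb^2<1$. That inequality always holds, so $\theta_*>0$. For $\gamma\to1$ at fixed $t$ we have $\beta\to0$, and the right side of Eq.~\eqref{suff} is small for $t$ near $1$. Hence $\theta_*\to90^\circ$. The lower bounds quoted in the main text follow from Eq.~\eqref{suff} with $t=0.78$ for $\gamma=1.25$, and with $t=0.95$ for $\gamma=1.04$.

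\subsection*{A polar crystal at finite lattice depth}

We first bound the energy on the axes for arbitrary parameters. With $m=\cos^2(\theta/2)$ we have
\[
T=-m(\partial_x+\partial_y)^2-(1-m)(\partial_x-\partial_y)^2 .
\]
Dropping the second term leaves independent one-dimensional problems on the lines of constant $y-x$.

Take $P=0$. On each line, $A\cos x-Q\cos y=\mathbf a\cdot(\cos x,\sin x)$ for a vector $\mathbf a$ with $|\mathbf a-(A,0)|=|Q|$. For a normalized $f(x)$ on the line, let $\mathsf N$ be the matrix of second moments of $(\cos x,\sin x)$. Denote its eigenvalues by $n$ and $1-n$. Minimizing over $\mathbf a$, we find that the photon and potential energies sum to at least
\[
A^2\delta\,[\mathsf N(\delta+\mathsf N)^{-1}]_{11}+B^2\mathsf N_{22}.
\]
This is affine in the squared cosine of the angle between the principal axes and the coordinate axes. It is therefore smallest when the axes are aligned.

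After a shift of origin, $\av{\cos2x}=1-2n$. Integration by parts and the Cauchy-Schwarz inequality give $\av{\cos2x}^2\le\av{\sin^22x}\|f'\|^2\le(1-\av{\cos2x}^2)\|f'\|^2$. Thus $\|f'\|^2\ge1/[4n(1-n)]-1$, and
\begin{equation}
E(Q)\ge\inf_{0<n<1}\Big\{m\Big[\frac1{4n(1-n)}-1\Big]+B^2(1-n)+\frac{A^2\delta n}{\delta+n}\Big\}.
\label{axis}
\end{equation}
The same bound holds for $E(iP)$ with $A$ and $B$ interchanged.

Now take $\theta=10^\circ$, $A=10$, $B=7/4$ and $\delta=0.1$. We may lower $m$ to $0.99$. On the imaginary axis we use $n/(\delta+n)\ge n/(1+\delta)$ and $1/(4n)\ge1/4$. With $B_\delta^2=B^2\delta/(1+\delta)$, this gives
\[
E(iP)\ge\sqrt{m(A^2-B_\delta^2)}-\tfrac34m+B_\delta^2>9.47 .
\]

On the real axis, the expression in Eq.~\eqref{axis} is $9.01+g_1+g_2$, where
\[
g_1=\frac{0.2475}{n}-\frac1{n+0.1},\qquad g_2=\frac{0.2475}{1-n}+3.0625\,(1-n).
\]
The function $g_1$ exceeds $-2.526$ everywhere and increases for $n\ge0.1$. The function $g_2$ exceeds $1.741$ everywhere and decreases for $n\le0.7$. Bounding each function separately on five intervals gives
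\[
\begin{array}{c|ccccc}
n&(0,0.15]&[0.15,0.2]&[0.2,0.3]&[0.3,0.45]&[0.45,1)\\\hline
g_1\ge&-2.526&-2.350&-2.096&-1.675&-1.269\\
g_2\ge&2.894&2.759&2.497&2.134&1.741
\end{array}
\]
Every column sums to more than $0.36$, so $E(Q)>9.37$.

For the upper bound, let $|\psi|^2$ be a Gaussian in $(x,y)$ with mean $(\pi/2+0.3,\ \pi/2+0.7)$, variances $0.0975$ and $0.1575$, and covariance $0.1125$. The required averages are
\begin{align*}
\av T&=(0.255-0.225\cos10^\circ)/0.0108\approx3.09428,\\
\av{\cos^2x}&=\tfrac12(1-e^{-0.195}\cos0.6)\approx0.160443,\\
\av{\cos^2y}&=\tfrac12(1-e^{-0.315}\cos1.4)\approx0.437980,\\
\av{\cos x\cos y}&=\tfrac12(e^{-0.015}\cos0.4-e^{-0.24}\cos1)\approx0.241166,\\
\av{\sin x\cos y}&=-\tfrac12(e^{-0.015}\sin0.4+e^{-0.24}\sin1)\approx-0.522773 .
\end{align*}
Equation~\eqref{elim} gives $E[\psi]\approx3.094+18.615-12.367<9.35$. This is below both axis bounds, so every ground state is polar.

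\end{document}
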